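# Exponential convergence to equilibrium in a degenerate chemotaxis system beyond weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinsl and Matthes proved exponential convergence to equilibrium for a confined parabolic–parabolic Keller–Segel system with quadratic diffusion, provided the coupling $\varepsilon$ is sufficiently small. We prove it in the whole range $\varepsilon^2\phi'(0)^2\le\kappa$, for every admissible response $\phi$ and confinement. For the classical response and a radial confinement, we prove it for every $\varepsilon>0$. The initial data are arbitrary finite-energy data. For small coupling, we improve the rate from $\min(\kappa,\lambda_0)-L\varepsilon$ to $\min(\kappa,\lambda_0-L\varepsilon^2)$.

## 1. Introduction

We study nonnegative solutions on $\mathbb R^3$ of
$$
\partial_tu=\operatorname{div}\big(u\nabla[u+W+\varepsilon\phi(v)]\big),\qquad
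\partial_tv=\Delta v-\kappa v-\varepsilon u\phi'(v).\tag{1.1}
$$
The standing assumptions are those of [ZM]:

- $\kappa,\varepsilon>0$;
- $\phi\in C^2([0,\infty))$, $\phi'<0$, and $\phi''$ is nonnegative and bounded;
- $W\in C^2(\mathbb R^3)$ has bounded Hessian, and $\nabla^2W\ge\lambda_0>0$.

We normalise $W(0)=\min W=0$ and write
$$
\psi=\varepsilon(\phi(0)-\phi),\quad b=\varepsilon|\phi'(0)|,\quad A=-\Delta+\kappa,\quad V=W-\psi(v),\quad p=u+V.
$$
Thus $\psi$ is concave, $\psi(0)=0$ and $0<\psi'\le b$. Let $X$ be the set of pairs $(u,v)$ in which $u\in L^2$ is a probability density with finite second moment and $0\le v\in H^1$. Define
$$
H=\int\Big(\tfrac12u^2+uW+\tfrac12|\nabla v|^2+\tfrac\kappa2v^2-u\psi(v)\Big),\qquad E=H-\inf_XH,
$$
$$
D=\int u|\nabla p|^2+\|Av-u\psi'(v)\|_2^2,\qquad J=\int u|\nabla u|^2 .
$$
Here $\sqrt u\,\nabla u$ means $\frac23\nabla u^{3/2}$, and $D=\infty$ unless $u^{3/2}\in H^1$ and $v\in H^2$.

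An *energy solution* is a distributional solution $[0,\infty)\to X$ of (1.1), with $u$ continuous in the Wasserstein distance $\mathbf W_2$ and $v$ continuous in $L^2$, such that on bounded time intervals
$$
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad v\in H^1_tL^2_x\cap L^2_tH^2_x,\qquad J\in L^1_t .
$$
The solutions constructed in [ZM, Theorem 1.1] for arbitrary data in $X$ are energy solutions (Lemma 2.2). A *stationary state* is a pair in $X$ with $D=0$.

### Previous results

The best result I know for (1.1) is [ZM, Theorem 1.2]. For $\varepsilon$ below a non-explicit threshold depending on $\kappa,\phi,W$, and for $v_0\in L^{6/5}$, it bounds the distance to equilibrium of minimising-movement solutions by
$$
C(1+\|v_0\|_{6/5})(1+E(0))\,e^{-(\min(\kappa,\lambda_0)-L\varepsilon)t}.
$$
This perturbative method was later applied to other systems [Z1, Z2, BMZ].

Non-perturbative results are known for related problems. Exponential convergence to a constant state on an interval is proved in [CCWWZ]. For scalar aggregation–diffusion equations, symmetry and uniqueness of steady states are proved in [CHVY] and [DYY], and exponential convergence of radial solutions for certain kernels in [KY]. Deng recently proved a spectral gap at compactly supported equilibria [D1], and exponential convergence in one dimension for smooth kernels and diffusion exponent $m>2$ [D2]. He identifies free boundary regularity as the obstacle in higher dimensions.

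### New results

**Theorem 1.** *Assume one of the following:*

- **(A)** *$\varepsilon^2\phi'(0)^2\le\kappa$;*
- **(B)** *$\phi(v)=-v$, $W$ is radial, and $\varepsilon>0$ is arbitrary.*

*Then there is exactly one stationary state $(u_\infty,v_\infty)$. There are $\Lambda,C>0$, depending only on $\kappa,\varepsilon,\phi,W$, such that every energy solution satisfies, for all $t\ge0$,*
$$
E(t)^{1/2}+\mathbf W_2(u(t),u_\infty)+\|u(t)-u_\infty\|_2+\|v(t)-v_\infty\|_{H^1}\le C\,E(0)^{1/2}e^{-\Lambda t}.\tag{1.2}
$$

**Theorem 2.** *There are $\varepsilon_0,L,C>0$, depending only on $\kappa,\phi,W$, such that for $\varepsilon\le\varepsilon_0$ estimate (1.2) holds with*
$$\Lambda=\min(\kappa,\lambda_0-L\varepsilon^2).$$

The threshold in (A) is independent of $W$ and includes the endpoint. In (B) the solutions need not be radial. The hypothesis $v_0\in L^{6/5}$ is removed, and the prefactor now vanishes at equilibrium. Section 8 shows that no rate above $\kappa$ is possible, so Theorem 2 gives the exact rate when $\kappa<\lambda_0$ and $\varepsilon$ is small.

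The rate in Theorem 1 comes from compactness and is not explicit. I make no claim when neither (A) nor (B) holds.

There are two main difficulties. First, (A) makes $H$ convex along straight lines, but this does not exclude stationary states whose support has several components with different values of $p$. We exclude them by a barrier argument (Section 3). Second, we need an inequality $E\le CD$ near a compactly supported equilibrium, without displacement convexity. We prove it without any regularity of the moving free boundary (Section 5).

## 2. Preliminaries

Constants in (2.1), (2.2) and Lemma 7.1 are uniform for $\varepsilon$ in bounded sets. We have
$$0\le\int u\psi(v)\le b\|u\|_{6/5}\|v\|_6\le Cb\|u\|_2^{1/3}\|\nabla v\|_2,$$
so Young's inequality gives
$$
S:=1+E\asymp1+\|u\|_2^2+\int uW+\|v\|_{H^1}^2.\tag{2.1}
$$
Using $|\nabla W|^2\le CW$, $\int u|\nabla v|^2\le\|u\|_{3/2}\|\nabla v\|_6^2$ and Sobolev's inequality, we obtain
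$$
\|v\|_{H^2}^2\le C(D+S),\qquad \|u\|_9^3\le CJ\le CS^{1/3}(D+S).\tag{2.2}
$$

**Lemma 2.1.** *If $E$ is bounded and $D\to0$ along a sequence $(u_n,v_n)$, then a subsequence converges to a stationary state, with $u_n$ converging in $L^1\cap L^2$ and $v_n$ weakly in $H^2$.*

*Proof.* By (2.1) and (2.2), $u_n^{3/2}$ is bounded in $H^1$, $v_n$ is bounded in $H^2$, and the second moments are bounded. Rellich's theorem gives the stated convergence, and also convergence of $v_n$ in $H^1_{\rm loc}$. Hence $\sqrt{u_n}\nabla p_n$ and $Av_n-u_n\psi'(v_n)$ pass to the limit in distributions. ∎

**Lemma 2.2.** *The solutions of [ZM, Theorem 1.1] are energy solutions. Along every energy solution, $E$ is locally absolutely continuous with $E'=-D$, and the metric speed for $(\mathbf W_2^2+\|\cdot\|_2^2)^{1/2}$ is at most $\sqrt D$.*

*Proof.* The cited theorem gives every required property except $J\in L^1_t$. By [ZM, §4], the minimising-movement iterates with step $\tau$ lie in $H^1\times H^2$, and their interpolants $u_\tau$ converge to $u$ in $L^2_{\rm loc}$.

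The constraint $v\ge0$ is inactive in each step: if $\psi$ is extended linearly to negative arguments, replacing $v$ by $v_+$ does not increase the functional. The usual first variations [JKO] therefore give
$$
\tau^2D(u^n,v^n)\le\mathbf W_2^2(u^n,u^{n-1})+\|v^n-v^{n-1}\|_2^2\le2\tau(E^{n-1}-E^n).
$$
By (2.2), $\int_0^TJ(u_\tau)\,dt$ is bounded, and this bound passes to the limit.

Now take any energy solution. Its velocity $-\nabla p$ lies in $L^2(u\,dx\,dt)$ locally in time, which gives the speed bound [AGS, Theorem 8.3.1]. The functional $\frac12\|u\|_2^2$ is displacement convex, with slope $\sqrt J$ and minimal subdifferential $\nabla u$. By the chain rule [AGS, §10.1.2 and Theorem 10.4.6], it is absolutely continuous along the solution, with derivative $-\int u\nabla u\cdot\nabla p$. Also
$$\frac d{dt}\int uW=-\int u\nabla W\cdot\nabla p,\qquad \frac d{dt}\,\tfrac12\langle Av,v\rangle=\int Av\,\partial_tv.$$
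Finally, $u\nabla p\in L^2_tL^{6/5}_x$, $\nabla\psi(v)\in L^2_tL^6_x$ and $\partial_t\psi(v)\in L^2_{t,x}$. Mollification in space thus justifies
$$
\frac d{dt}\int u\psi(v)=-\int u\nabla p\cdot\nabla\psi(v)+\int u\psi'(v)\partial_tv .
$$
These identities combine to $E'=-D$. ∎

By (2.1) and lower semicontinuity [ZM, Proposition 3.1], $H$ has a minimiser. Its Euler–Lagrange equations are $u=(c-V)_+$ and $Av=u\psi'(v)$, so it is stationary.

**Structure of stationary states.** Here we allow $u$ to have any positive mass. If $D=0$, then $u\in L^9$ and $v\in W^{2,9}$. So $v$ is positive and $C^1$, and $v,\nabla v$ vanish at infinity. Since $\nabla u^{3/2}=-\frac32\sqrt u\,\nabla V$, the density $u$ is continuous.

On each component $\Omega_i$ of $\Omega=\{u>0\}$ we have $u=c_i-V$ for a constant $c_i$, and $V=c_i$ on $\partial\Omega_i$. Thus $\Omega_i$ is a component of the bounded set $\{V<c_i\}$, and it contains a critical point of $V$. The critical set of $V$ is compact, so the $c_i$ are bounded above and $\Omega$ is bounded. Consequently $u$ is Lipschitz, with $\nabla u=-\mathbf 1_\Omega\nabla V$. Moreover $v\in W^{3,r}$ for $1<r<\infty$, and $v$ decays exponentially together with its derivatives. In particular $V\in C^2$.

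We shall use the following fact:
$$
\text{if }\nabla V\ne0\text{ on }\{V\ge c\},\text{ then }\{V<c\}\text{ is connected}.\tag{2.3}
$$
Indeed, the flow of $-\nabla V$ pushes any path between two points of $\{V<c\}$ into that set in finite time, while the endpoints stay in their components.

The next two sections establish the following properties under (A) and under (B).

- **(S1)** There is exactly one stationary state, necessarily the minimiser, and $u_\infty=(c-V_\infty)_+$ for a constant $c$.
- **(S2)** $\nabla V_\infty\neq0$ on $\{V_\infty\ge c\}$.
- **(S3)** Let $\Omega=\{u_\infty>0\}$. Suppose $(F,\Gamma)\in L^2\times H^2$, $F=0$ off $\Omega$, $\int F=0$, and
$$
F-\psi'(v_\infty)\Gamma\ \text{ is constant on }\Omega,\qquad A\Gamma=\psi'(v_\infty)F+u_\infty\psi''(v_\infty)\Gamma.\tag{2.4}
$$
Then $F=\Gamma=0$.

## 3. Stationary states under (A)

Rescale space by $\sqrt\kappa$, and replace $v$ by $\sqrt\kappa\,v$ and $\psi$ by $\psi(\cdot/\sqrt\kappa)$. This reduces the stationary problem to $\kappa=1$ and $0<\psi'\le1$, with a different mass. Then $r\psi'(r)\le\psi(r)\le r$.

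Let $(u,v)$ be stationary, of any positive mass. On $\partial\Omega_i$ we have $W=c_i+\psi(v)>c_i$. So if the convex set $\{W\le c_i\}$ meets $\Omega_i$, it is contained in $\Omega_i$, and then $0\in\Omega_i$.

Since $v$ is positive and decays, $\Delta v<0$ somewhere. At such a point $u>v\ge\psi(v)$, so the point lies in some $\Omega_i$ and satisfies $W<c_i$. Calling this component $\Omega_0$, we have
$$
0\in\Omega_0,\qquad c_0>0,\qquad W>c_i\ \text{ on }\Omega_i\quad(i\ne0).\tag{3.1}
$$

**Lemma 3.1.** *Suppose that some $\theta\in H^2$ satisfies $0\le\theta\le v$ and*
$$A\theta\ge\mathbf 1_\Omega\,\psi'(\theta)\,(c_0-W+\psi(\theta))_+ .$$
*Then $V$ has no critical point in $\{V\ge c_0\}$.*

*Proof.* Let $x_*$ be a critical point with the largest critical value $c_*$, and suppose $c_*\ge c_0$. Then every $c_i\le c_*$. Otherwise (2.3) would give $\Omega_i=\{V<c_i\}\supset\Omega_0$ with $c_i>c_0$, which is impossible.

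Put
$$m=v(x_*)\psi'(v(x_*))>0,\qquad \xi=\nabla W(x_*)=\psi'(v(x_*))\nabla v(x_*).$$
Since $W(x_*)=c_*+\psi(v(x_*))\ge c_*+m>0$, we have $\xi\ne0$. With $s(y)=\xi\cdot(x_*-y)/m$, convexity gives
$$
W(y)\ge c_*+m(1-s(y)).\tag{3.2}
$$

*Step 1: an affine lower bound for $W$ with the opposite slope.* Let
$$
\mathcal L=-\Delta+Q,\qquad Q=1-u\psi''(v)-\mathbf 1_\Omega\psi'(v)^2,\qquad\omega=\mathbf 1_\Omega\psi'(v).
$$
The function $Q$ is bounded, nonnegative, and equal to $1$ off $\Omega$. Hence $\mathcal L$ is coercive on $H^1$ and $\mathcal L^{-1}$ preserves order.

Differentiating $Av=u\psi'(v)$ gives $\mathcal L\partial_jv=-\omega\,\partial_jW$. Fix $y$ and let $z(x)=(x-y)\cdot\nabla v(x)$. By convexity of $W$,
$$
\mathcal Lz=-2\Delta v-\omega\,(x-y)\cdot\nabla W\le2\mathcal Lv+\omega\,(W(y)-W).
$$
Therefore
$$z\le2v+\Theta+(W(y)-c_0)T,\qquad T=\mathcal L^{-1}\omega\ge0,\quad \Theta=\mathcal L^{-1}\big(\omega(c_0-W)\big).$$

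We bound $\Theta$ in two ways. Since $W\ge0$, we have $\Theta\le c_0T$. Since $\psi'(\theta)\ge\psi'(v)$ and $\psi(\theta)\ge\psi'(v)\theta$, the hypothesis gives $\mathcal L\theta\ge\omega(c_0-W)$, so $\Theta\le\theta\le v$.

Evaluate at $x_*$ and multiply by $\psi'(v(x_*))$. With $\tau_0=\psi'(v(x_*))T(x_*)$, we get for all $y$
$$
ms(y)\le2m+\tau_0W(y),\qquad ms(y)\le3m+\tau_0(W(y)-c_0).\tag{3.3}
$$
The first inequality gives $s(0)\le2$, so (3.2) at $y=0$ yields $c_0\le c_*\le m$. If $\tau_0\le1$, the first inequality then implies $ms\le3m+W-c_0$. Thus the second inequality always holds with $\tau=\max(1,\tau_0)$ in place of $\tau_0$. Setting $\delta=(c_*-c_0)/m\in[0,1]$, we have proved
$$
\frac{W-c_0}m\ge\ell(s):=\max\Big(1+\delta-s,\ \frac{s-3}\tau\Big).\tag{3.4}
$$

*Step 2: a differential inequality.* Let $\chi(t)=\min(t,0)+(t-\delta)_+$ and $f=\min(1,\chi\circ\ell)$. The function $\chi$ is nondecreasing and lies below both $t$ and $(t-\delta)_+$. By (3.1), $W-c_i\ge(W-c_*)_+$ on $\Omega_i$ for $i\neq0$. So (3.4) gives $W-c_i\ge mf(s)$ on every $\Omega_i$, including $\Omega_0$.

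On the set $\{v>v(x_*)\}$ we also have $v\ge m\ge mf(s)$. At points of this set outside $\Omega$, $\Delta v=v$. At points in $\Omega_i$,
$$
\Delta v=v-\psi'(v)\psi(v)+\psi'(v)(W-c_i)\ge(1-\psi'(v))\,v+\psi'(v)(W-c_i).
$$
Hence
$$
\Delta v\ge mf(s)\quad\text{on }\{v>v(x_*)\}.\tag{3.5}
$$

*Step 3: a one-dimensional barrier.* Let $U(s)=0$ for $s\le0$ and $U(s)=\int_0^s(s-\sigma)f(\sigma)\,d\sigma$ for $s\ge0$. Then $U\in C^{1,1}$ and $U''\le f$, because $f=1$ for $s<0$. We claim that $U\ge0$. Explicitly,
$$
f(s)=\begin{cases}1-s,&0\le s\le1,\\ 0,&1\le s\le1+\delta,\\ \ell(s),&1+\delta\le s\le3,\\ \min\big(1,(s-3-\tau\delta)_+/\tau\big),&s\ge3.\end{cases}
$$
On $[0,3]$ we have $f\ge1-s$, so $U\ge s^2(3-s)/6\ge0$.

Put $\rho=1-\delta/2$ and $\beta=2/(1+\tau)\le1$. On $[1+\delta,3]$, the graph of $-f$ bounds a triangle of area $\rho^2\beta$ whose centroid has abscissa $3-\rho(4-\beta)/3$. Thus
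$$
U(3)=\tfrac43-\tfrac13\rho^3\beta(4-\beta)\ge\tfrac43-\rho=\tfrac13+\tfrac\delta2,\qquad k:=-U'(3)=\rho^2\beta-\tfrac12 .
$$
The function $U$ is convex on $[3,\infty)$, so the claim follows if $k\le0$. If $k>0$, then
$$k\le\tfrac12,\qquad 2\tau k\le\frac{\tau(3-\tau)}{1+\tau}\le1.$$
The minimum of $U$ on $[3,\infty)$ is then attained at $3+\tau\delta+\sqrt{2\tau k}$, and it equals
$$
U(3)-k\tau\delta-\tfrac23k\sqrt{2\tau k}\ \ge\ \tfrac13+\tfrac\delta2-\tfrac\delta2-\tfrac13=0 .
$$

*Step 4: comparison.* Set $B(y)=v(x_*)+m^3|\xi|^{-2}U(s(y))$. Then $B\ge v(x_*)>0$ and $\Delta B\le mf(s)$. By (3.5), $v-B$ is subharmonic on the bounded open set $\{v>B\}$, so this set is empty. Thus $v\le B$, with equality at $x_*$. It follows that $\nabla v(x_*)=\nabla B(x_*)=0$, contradicting $\xi\ne0$. ∎

**Proposition 3.2.** *Under (A), properties (S1)–(S3) hold.*

*Proof.* Let $(u,v)$ be stationary. The equation
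$$
A\theta=\mathbf 1_{\Omega_0}\psi'(\theta)(c_0-W+\psi(\theta))_+\tag{3.6}
$$
has the subsolution $0$ and the supersolution $v$. Its right side is Lipschitz in $\theta\in[0,\max v]$, so monotone iteration gives a solution $\theta\in H^2\cap C^1$ with $0\le\theta\le v$.

The function $\tilde V=W-\psi(\theta)$ satisfies $\tilde V\ge V=c_0$ on $\partial\Omega_0$. So $\tilde u=\mathbf 1_{\Omega_0}(c_0-\tilde V)_+$ is Lipschitz, and $\tilde u(0)>0$. Hence $(\tilde u,\theta)$ is stationary, with all its constants equal to $c_0$.

Lemma 3.1 applies to this pair, with $\theta$ itself as the auxiliary function. By (2.3), $\{\tilde V<c_0\}$ is connected. It contains $0$ and avoids $\partial\Omega_0$, so it lies in $\Omega_0$. The indicator in (3.6) can therefore be dropped.

Now Lemma 3.1 applies to $(u,v)$. Thus $\{V<c_0\}$ is connected, equals $\Omega_0$, and contains all critical points of $V$. Every $\Omega_i$ contains a critical point, so there is no other component. This proves $u=(c_0-V)_+$ and (S2).

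The function $(a,r)\mapsto\frac12a^2+\frac12r^2-a\psi(r)$ is convex on $[0,\infty)^2$. So every competitor $(u_1,v_1)$ of the same mass satisfies
$$
H(u_1,v_1)-H(u,v)\ge\int(V-c_0)_+u_1+\tfrac12\|\nabla(v_1-v)\|_2^2 .
$$
If the competitor is also stationary, exchanging roles gives $v_1=v$. Then $u_1=Av/\psi'(v)=u$, which proves (S1).

For (S3), test the two relations in (2.4) with $F$ and $\Gamma$ and add them:
$$
\int\Big(F^2-2\psi'(v)F\Gamma+(1-u\psi''(v))\Gamma^2+|\nabla\Gamma|^2\Big)=0 .
$$
The first three terms have a nonnegative sum. So $\Gamma=0$, and then $F=0$. ∎

## 4. Stationary states under (B)

**Proposition 4.1.** *Under (B), properties (S1)–(S3) hold.*

*Proof.* Here $\psi(v)=bv$. A stationary state satisfies $V=W-b^2G*u$, where $G(x)=e^{-\sqrt\kappa|x|}/(4\pi|x|)$.

*Step 1: symmetry.* We use an infinitesimal form of the continuous Steiner symmetrisation argument of [CHVY].

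For $0<s<u(x)$, let $I$ be the maximal segment in $\{u>s\}$ through $x$ parallel to $e_1$. Let $a(x,s)$ be the first coordinate of its midpoint. The endpoints of $I$ lie in the same component of $\Omega$, and $u=s$ at both. Hence $\int_I\partial_1V=0$.

Multiply by $a$ and integrate over $\Sigma=\{(x,s):0<s<u(x)\}$. Since $\partial_1G$ is odd and integrable,
$$
0=\int_\Sigma a\,\partial_1W-\frac{b^2}2\int_\Sigma\int_\Sigma\big(a(x,s)-a(y,s')\big)\,\partial_1G(x-y).\tag{4.1}
$$
Consider segments $I,I'$ on distinct lines, with midpoint coordinates $a,a'$. As a function of $a-a'$, the integral $\int_I\int_{I'}G(x-y)$ is a convolution of three symmetric nonincreasing functions, so it is symmetric nonincreasing. Thus
$$(a-a')\int_I\int_{I'}\partial_1G(x-y)\le0.$$
Also $a\int_I\partial_1W>0$ unless $a=0$. So (4.1) forces $a=0$ almost everywhere.

This holds in every direction. Therefore $u$ is radial and nonincreasing, and $\Omega=B_R$.

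On $\Pi=\{x_1>0\}$, the function $\zeta=-\partial_1v$ solves $A\zeta=-b\,\partial_1u\ge0$ and vanishes on $\partial\Pi$. So $\zeta>0$ in $\Pi$. Writing primes for radial derivatives, we get $v'<0$ and $V'>0$ away from $0$. This gives $u=(c-V)_+$ and (S2).

*Step 2: positivity on a half-space.* Let $\mathcal L=A-b^2\mathbf 1_{B_R}$. Then $\mathcal L\zeta=b\mathbf 1_{B_R}\partial_1W$. For $\eta\in C_c^\infty(\Pi)$, the classical ground-state identity gives
$$
\langle\mathcal L\eta,\eta\rangle=\int\zeta^2|\nabla(\eta/\zeta)|^2+\int\frac{\mathcal L\zeta}\zeta\eta^2\ge b\int_{B_R\cap\Pi}\frac{\partial_1W}\zeta\,\eta^2 .
$$
By Fatou's lemma the inequality extends to $H^1_0(\Pi)$. If its left side is nonpositive, then $\eta=0$ on $B_R\cap\Pi$, and so $\langle A\eta,\eta\rangle\le0$. Hence
$$
\eta\in H_0^1(\Pi),\quad\langle\mathcal L\eta,\eta\rangle\le0\quad\Longrightarrow\quad\eta=0.\tag{4.2}
$$

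*Step 3: uniqueness and nondegeneracy.* We treat two situations together.

(i) Let $(u_1,v_1)$ be a second stationary state, labelled so that its radius satisfies $R_1\le R$. Put $f=u_1-u$ and $g=v_1-v$. On $(R_1,R)$ we have $f\le0$ and $f'=W'-bv'\ge\max(0,bg')$.

(ii) Let $(f,g)$ be a pair as in (S3), and put $R_1=R$. Then $\mathcal Lg$ is a multiple of $\mathbf 1_{B_R}$. By (4.2), the odd part of $g$ under any reflection fixing $0$ vanishes. So $g$ and $f$ are radial.

In both situations $Ag=bf$ and $\int f=0$. The function $f-bg$ is constant on $B_{R_1}$ and radially nondecreasing on $B_R$. Thus
$$\mathcal L\partial_1g\ge0\ \text{ in }B_R\cap\Pi,\qquad \mathcal L\partial_1g=0\ \text{ in }B_{R_1}\cap\Pi.$$
If $g'(\rho)=0$ for some $0<\rho\le R_1$, then (4.2) with $\eta=\mathbf 1_{B_\rho}\partial_1g$ gives $g'=0$ on $(0,\rho)$. So $g'$ does not change sign on $(0,R_1)$.

We claim that $g'\ge0$ on $(0,R_1)$. Otherwise $g'\le0$ there, so $f$ is nonincreasing on $(0,R_1)$ and nonpositive beyond $R_1$. Since $\int f=0$, it follows that $\int fj\le0$ for the radially increasing function $j(x)=\sinh(\sqrt\kappa|x|)/(\sqrt\kappa|x|)$. The mean value formula for $A$ gives
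$$g(x)=b\,G(x)\int fj\qquad(|x|\ge R).$$
Hence $g'(R)\ge0$. So $\eta=\mathbf 1_{B_R}(\partial_1g)_-$ lies in $H_0^1(\Pi)$, and it satisfies $\langle\mathcal L\eta,\eta\rangle\le0$. By (4.2), $\eta=0$, which proves the claim.

In (i), $f$ is now continuous, radially nondecreasing and compactly supported. So $f\le0$, and $\int f=0$ gives $f=0$. In (ii), the claim applies to both $(f,g)$ and $(-f,-g)$. So $f$ is constant on $B_R$, and again $f=0$. In both situations $g=bA^{-1}f=0$. ∎

## 5. The energy–dissipation inequality

Assume (S1)–(S3). Put $\Phi=V_\infty-c$, so that $u_\infty=\Phi_-$. The set $\Omega=\{\Phi<0\}$ is connected by (2.3). For $(u,v)\in X$ write
$$
f=u-u_\infty,\qquad g=v-v_\infty,\qquad h=\psi(v)-\psi(v_\infty),\qquad q=u+\Phi,
$$
$$
e=\tfrac12f^2+u\Phi_+,\qquad N^2=\int e+\|g\|_{H^1}^2,\qquad k=u\psi'(v)-u_\infty\psi'(v_\infty).
$$
Note that $q=f$ in $\Omega$, and $f=u\ge0$ outside $\Omega$. Expanding around equilibrium as in [ZM, §6.1] gives
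$$
E=\int e+\tfrac12\langle Ag,g\rangle-\int fh-\int u_\infty\big(h-\psi'(v_\infty)g\big),\tag{5.1}
$$
$$
D=\int u|\nabla(q-h)|^2+\|Ag-k\|_2^2 .\tag{5.2}
$$
The assumptions on $\phi$ and the boundedness of $u_\infty$ and $\nabla v_\infty$ imply
$$
\begin{gathered}
|h|\le C\varepsilon|g|,\qquad|h-\psi'(v_\infty)g|\le C\varepsilon g^2,\\
|\nabla h|\le C\varepsilon(|\nabla g|+|g|),\qquad|k|\le C\varepsilon(|f|+\mathbf 1_\Omega|g|).
\end{gathered}\tag{5.3}
$$
In particular,
$$
E\le CN^2,\qquad N^2\le C(E+\|g\|_2^2),\tag{5.4}
$$
$$
\|g\|_{H^2}\le C\big(\sqrt D+\|f\|_2+\|g\|_{L^2(\Omega)}\big),\tag{5.5}
$$
and, for every measurable set $B$,
$$
\int_Bu|\nabla q|^2\le2D+C\|u\|_{L^{3/2}(B)}\|g\|_{H^2}^2.\tag{5.6}
$$

**Proposition 5.1.** *For every $K$ there is $C_K$ such that $N^2\le C_KD$ whenever $E\le K$ and $u\in H^1$.*

*Proof.* Otherwise there is a sequence with $E\le K$, $\delta:=N>0$ and $D=o(\delta^2)$. We omit the index and pass to subsequences freely.

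*Step 1: $\delta\to0$.* By (2.1), $\delta$ is bounded, so $D\to0$. Lemma 2.1 and (S1) give $f\to0$ in $L^1\cap L^2$ and $g\to0$ in $L^2(\Omega)$. By (5.5) and (5.6), $\|g\|_{H^2}\to0$ and $\int u|\nabla q|^2\to0$. Hence
$$
\int u\,x\cdot\nabla q=-\tfrac32\int u^2+\int u\,x\cdot\nabla\Phi\longrightarrow0 .
$$
The same expression vanishes for $u_\infty$, so $\int f\,x\cdot\nabla\Phi\to0$. Outside a large ball, $f\ge0$ and $x\cdot\nabla\Phi\ge\frac{\lambda_0}2|x|^2$. Therefore $\int|f||x|^2\to0$, and $\delta\to0$.

From (5.5) and (5.6) we have $\|g\|_{H^2}\le C\delta$ and $\int u|\nabla q|^2\le C\delta^2$. For every $\eta>0$,
$$\int_{\Omega^c}u\le C|\{0\le\Phi<\eta\}|^{1/2}\delta+\delta^2/\eta.$$
The set $\{\Phi=0\}$ is null by (S2), so
$$
\int_{\Omega^c}u=o(\delta).\tag{5.7}
$$

*Step 2: cubic terms are negligible.* Since $f_+\le u$ and $|\nabla\Phi|^2\le C(1+\Phi_+)$,
$$
\int f_+|\nabla f|^2\le2\int u|\nabla q|^2+2\int_{\Omega^c}u|\nabla\Phi|^2\le C\delta .
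$$
Sobolev's inequality gives $\|f_+\|_9^3\le C\delta$. By interpolation,
$$\|f_+\|_3^3\le\|f\|_2^{12/7}\|f_+\|_9^{9/7}\le C\delta^{15/7}.$$

Let $\mathcal K\subset\Omega$ be compact. Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\mathcal K$, and $\sigma>0$ with $u_\infty\ge2\sigma$ on $\operatorname{supp}\zeta$. Let $f^\sigma$ be $f$ truncated at $\pm\sigma$. On $\operatorname{supp}\zeta\cap\{|f|<\sigma\}$ we have $u\ge\sigma$ and $\nabla f=\nabla q$. So, with constants depending on $\zeta$ and $\sigma$,
$$
\|\zeta f^\sigma\|_{H^1}\le C\delta,\qquad|\mathcal K\cap\{|f|\ge\sigma\}|\le C\delta^6.\tag{5.8}
$$
The second bound follows from the first by Sobolev's inequality.

The function $f_-$ is bounded by $u_\infty$. Apply (5.8) with $\mathcal K=\{u_\infty\ge\eta\}$ and $\sigma\le\eta$. This gives $\int f_-^3\le2\eta\delta^2+C_\eta\delta^6$ for every $\eta>0$. Altogether,
$$
\|f\|_3^3=o(\delta^2).\tag{5.9}
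$$

*Step 3: the interior.* We may assume that $f/\delta\rightharpoonup F$ in $L^2$ and $g/\delta\rightharpoonup\Gamma$ in $H^2$. By (5.7), $F=0$ off $\Omega$ and $\int F=0$. By (5.9),
$$\|f-f^\sigma\|_2^2\le\|f\|_3^3/\sigma=o(\delta^2).$$
So (5.8) and Rellich's theorem give $f/\delta\to F$ strongly in $L^2_{\rm loc}(\Omega)$.

Since $g\to0$ uniformly, $h/\delta\to\psi'(v_\infty)\Gamma$ in $L^2_{\rm loc}$. Splitting $\mathcal K$ according to whether $|f|<\sigma$, we find
$$
\|\nabla(f^\sigma-h)\|_{L^2(\mathcal K)}\le(D/\sigma)^{1/2}+|\mathcal K\cap\{|f|\ge\sigma\}|^{1/3}\|\nabla h\|_6=o(\delta).
$$
Thus $F-\psi'(v_\infty)\Gamma$ is constant on the connected set $\Omega$. Dividing $Ag-k=o(\delta)$ by $\delta$ and passing to the limit gives the other equation in (2.4). By (S3), $F=\Gamma=0$. Consequently
$$
\|g\|_{L^2(\Omega)}=o(\delta),\qquad \|f\|_{L^2(\mathcal K)}=o(\delta)\ \text{ for every compact }\mathcal K\subset\Omega.\tag{5.10}
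$$

*Step 4: the boundary layer and the exterior.* Define
$$
P=\tfrac13u^3+\tfrac12\Phi u^2+\tfrac16\Phi_-^3=\tfrac13f^3+\tfrac12|\Phi|f^2 .
$$
Since $e=\frac12u^2+u\Phi+\frac12\Phi_-^2$, differentiation gives
$$
e\,\nabla\Phi=uq\nabla q-\nabla P.\tag{5.11}
$$
By (S2), there is $\eta_0>0$ such that $Y=\nabla\Phi/|\nabla\Phi|^2$ is $C^1$ on $\{\Phi\ge-2\eta_0\}$. The Hessian of $\Phi$ is bounded and $|\nabla\Phi|^2\asymp\Phi$ at infinity. So on this set
$$|Y|^2+|\operatorname{div}Y|\le\frac C{1+\Phi_+}.$$

Fix $\eta<\eta_0$. Let $0\le\chi\le1$ be a $C^1$ cutoff equal to $0$ on $\{\Phi\le-2\eta\}$ and to $1$ on $\{\Phi\ge-\eta\}$. Testing (5.11) with $\chi Y$ gives
$$
\int\chi e=\int\chi\,uq\,Y\cdot\nabla q+\int\chi P\operatorname{div}Y+\int P\,Y\cdot\nabla\chi.\tag{5.12}
$$
There is no contribution from infinity, because $|PY|\le C(u^3+|x|u^2)$ for large $|x|$. We estimate the three terms, with constants $C$ independent of $\eta$.

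For the first term, we have $uq^2|Y|^2\le C(|f|^3+e)$ on $\operatorname{supp}\chi$. This follows from $uq^2=(u_\infty+f)f^2$ in $\Omega$ and $uq^2\le2u^3+2u\Phi^2$ outside. For $B=\{\Phi>-2\eta\}$ we have $\|u\|_{L^{3/2}(B)}\le C\eta+o(1)$. By Cauchy–Schwarz, (5.6) and (5.9), the first term is at most $(C\sqrt\eta+o(1))\delta^2$.

The second integrand is bounded by $C(|f|^3+\eta f^2)$ in $\Omega$, and by $C\big(u^3+u^{3/2}(u\Phi)^{1/2}\big)$ outside. By (5.9), the second term is at most $(C\eta+o(1))\delta^2$.

The third integrand is supported in a fixed compact subset of $\Omega$. By (5.9) and (5.10), the third term is $o(\delta^2)$. Likewise $\int(1-\chi)e=o(\delta^2)$.

Hence $\limsup\delta^{-2}\int e\le C\sqrt\eta$ for all small $\eta$, so $\int e=o(\delta^2)$. Then (5.5) and (5.10) give $\|g\|_{H^2}=o(\delta)$. This contradicts $N=\delta$. ∎

## 6. The constant for weak coupling

**Proposition 6.1.** *For every $K$ there are $\varepsilon_0,L>0$ such that*
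$$D\ge2\min(\kappa,\lambda_0-L\varepsilon^2)\,E$$
*whenever $\varepsilon\le\varepsilon_0$, $E\le K$ and $u\in H^1$.*

*Proof.* We take $\varepsilon\le1$ small enough for (A). All constants in this proof are independent of $\varepsilon$.

By (2.1), $\|u_\infty\|_2\le C$, so $\|v_\infty\|_\infty\le C\varepsilon$. Since $\int(c-W)_+\le1$, the constant $c$ is bounded above. So $u_\infty$ is uniformly bounded and supported in a fixed ball. Elliptic regularity gives $\|v_\infty\|_{C^1}\le C\varepsilon$. Then $u_\infty$ is uniformly Lipschitz, and $\|v_\infty\|_{C^2}\le C\varepsilon$; compare [ZM, §5.2]. Thus the constants in (5.3) and (5.4) are uniform, and
$$\nabla^2\Phi\ge\lambda_\varepsilon:=\lambda_0-C\varepsilon^2.$$
The entropy–entropy production inequality for the porous medium equation with a uniformly convex potential ([O]; see also [ZM, Proposition 6.2(b)]) states that
$$
I:=\int u|\nabla q|^2\ge2\lambda_\varepsilon\int e .
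$$

We may assume $D<\infty$. Put
$$M=\|\Delta g\|_2^2+\kappa\|\nabla g\|_2^2=\|Ag\|_2^2-\kappa\langle Ag,g\rangle.$$
Sobolev's inequality gives $\|g\|_{W^{1,6}}\le C\sqrt M$. Since $\int f=0$ and $f\ge0$ off $\Omega$, we have $\|f\|_1\le2\|f\|_{L^1(\Omega)}\le C\|f\|_2$. So (5.3) yields
$$
\|f\|_{6/5}+\|f\|_2\le C\sqrt I,\qquad\|k\|_{6/5}+\|k\|_2\le C\varepsilon(\sqrt I+\sqrt M),\qquad\int u|\nabla h|^2\le C\varepsilon^2M .
$$
Also $|\langle Ag,k\rangle|\le\|\Delta g\|_2\|k\|_2+\kappa\|g\|_6\|k\|_{6/5}$. Inserting these bounds in (5.1) and (5.2), we get
$$
\begin{aligned}
D&\ge I+\kappa\langle Ag,g\rangle+M-C\varepsilon(\sqrt{IM}+M),\\
2E&\le I/\lambda_\varepsilon+\langle Ag,g\rangle+C\varepsilon(\sqrt{IM}+M).
\end{aligned}
$$
For $0<\Lambda\le\kappa$ and small $\varepsilon$, Young's inequality gives
$$D-2\Lambda E\ge(1-\Lambda/\lambda_\varepsilon-C\varepsilon^2)\,I.$$
The right side is nonnegative if $\Lambda\le\lambda_0-L\varepsilon^2$ with $L$ large. ∎

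## 7. Large data and proof of the theorems

The next lemma makes the rate independent of the initial energy. It holds for every $\varepsilon>0$.

**Lemma 7.1.** *Let $\mu=\min\big(\kappa,\lambda_0/(1+\varepsilon^2)\big)$. There is $C_0\ge1$ such that every energy solution satisfies*
$$E(t)\le C_0\big(1+E(0)e^{-2\mu t}\big).$$

*Proof.* Since $E$ is nonincreasing, only $t\ge1$ needs proof. Put
$$S_0=1+E(0),\qquad n=1+\|u\|_6,\qquad \gamma=\|\nabla v\|_\infty.$$
Interpolation gives $\|u\|_2\le n$ and $\|u\|_6\le\|u\|_9^{15/16}$, so $n^2\le C(1+J^{5/8})$. By (2.2) and Lemma 2.2, $\int_0^1J\le CS_0^{4/3}$. Hence
$$
\int_0^1n^2\,dt\le CS_0 .\tag{7.1}
$$

The chain rules in the proof of Lemma 2.2 give
$$
\frac d{dt}\|u\|_2^2=-2J+\int u^2\Delta W+2\int u\nabla u\cdot\nabla\psi(v)\le-J+Cn^2+b^2\gamma^2
$$
and
$$
\frac d{dt}\int uW\le Cn^2-\int u|\nabla W|^2+b\gamma\Big(\int u|\nabla W|^2\Big)^{1/2}\le-\frac1{1+\varepsilon^2}\int u|\nabla W|^2+C(n^2+\gamma^2).
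$$
The last step uses $b=\varepsilon|\phi'(0)|$. Since $|\nabla W|^2\ge2\lambda_0W$, the quantity $Z=\|u\|_2^2+\int uW$ satisfies
$$
Z'+2\mu Z+J\le C(n^2+\gamma^2).\tag{7.2}
$$

The source $u\psi'(v)$ is bounded by $bn$ in both $L^1$ and $L^6$. Duhamel's formula and the heat kernel estimates give
$$
\gamma(t)\le Ce^{-\kappa t}t^{-3/4}S_0^{1/2}+C\int_0^te^{-\kappa s}\min(s^{-3/4},s^{-2})\,n(t-s)\,ds .
$$
As $\mu\le\kappa$, Young's convolution inequality and (7.1) imply
$$
\int_1^Te^{2\mu t}\gamma^2\,dt\le CS_0+C\int_1^Te^{2\mu t}n^2\,dt .
$$
Multiply (7.2) by $e^{2\mu t}$ and integrate over $[1,T]$. Since $Cn^2-J$ is bounded above by a constant, we obtain
$$Z(T)\le C(1+S_0e^{-2\mu T}).$$
By (2.1) this also holds for $T\le1$.

Finally, $\|e^{-sA}w\|_{H^1}$ is at most $Cs^{-1/2}\|w\|_2$ for $s\le1$, and at most $Ce^{-\kappa s}\|w\|_1$ for $s\ge1$. Duhamel's formula and the bound on $Z$ give $\|v(t)\|_{H^1}\le C(1+S_0^{1/2}e^{-\mu t})$. Now apply (2.1). ∎

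**Proof of Theorems 1 and 2.** Uniqueness of the stationary state is (S1). Take $K=2C_0$. By Proposition 5.1 and (5.4), there is $\Lambda\in(0,\mu]$ such that $D\ge2\Lambda E$ at almost every time with $E\le K$.

For Theorem 2, $K$ can be chosen independently of $\varepsilon\le1$. Proposition 6.1 then allows $\Lambda=\min(\kappa,\lambda_0-L\varepsilon^2)$. We take $L\ge\lambda_0$, so that $\Lambda\le\mu$, and $\varepsilon_0$ so small that $L\varepsilon_0^2\le\lambda_0/2$. All constants below are then uniform in $\varepsilon$.

If $E(0)\le1$, Gronwall's lemma gives $E(t)\le E(0)e^{-2\Lambda t}$. Otherwise put $t_0=(2\mu)^{-1}\log E(0)$. For $t\le t_0$, Lemma 7.1 gives $E(t)\le KE(0)e^{-2\mu t}$, and in particular $E(t_0)\le K$. For $t\ge t_0$, Gronwall's lemma gives $E(t)\le Ke^{-2\Lambda(t-t_0)}$. Since $\Lambda\le\mu$, in all cases
$$
E(t)\le KE(0)e^{-2\Lambda t}.
$$

By Lemma 2.2, the length of the trajectory after time $t$ is at most
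$$
\int_t^\infty\sqrt D\,ds\le\sum_{j\ge0}E(t+j)^{1/2}\le CE(0)^{1/2}e^{-\Lambda t}.
$$
So the trajectory converges. Since $D\to0$ along a sequence of times tending to infinity, Lemma 2.1 and (S1) identify the limit as $(u_\infty,v_\infty)$. This bounds $\mathbf W_2(u,u_\infty)$ and $\|v-v_\infty\|_2$. The second inequality in (5.4) gives the remaining terms of (1.2). ∎

## 8. Optimality

**The rate in (1.2) cannot exceed $\kappa$.** Take $0\le\zeta\in C_c^\infty$ with $\|\zeta\|_2=1$, and put $\zeta_R=R^{-3/2}\zeta(\cdot/R)$. The data $(u_\infty,v_\infty+\zeta_R)$ have bounded energy as $R\to\infty$. By Duhamel's formula,
$$\|v(t)-v_\infty-e^{-tA}\zeta_R\|_1\le2b/\kappa.$$
Since $\|\zeta_R\|_\infty\to0$, we get $\langle v(t)-v_\infty,\zeta_R\rangle\to e^{-\kappa t}$. So (1.2) forces $e^{-\kappa t}\le Ce^{-\Lambda t}$ for all $t$, that is, $\Lambda\le\kappa$.

**The order $\varepsilon^2$ in Proposition 6.1 cannot be improved.** Let $\phi(v)=-v$ and $W=\lambda_0|x|^2/2$ with $\lambda_0\le\kappa$. For $a>0$, test with
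$$u=u_\infty(\cdot-\delta e_1),\qquad v=v_\infty(\cdot-(1+a)\delta e_1).$$
Since $u_\infty$ is radial, translating back by $\delta e_1$ shows that $E\ge\lambda_0\delta^2/2$. Moreover,
$$
\begin{aligned}
\lim_{\delta\to0}\frac D{\delta^2}&=\int u_\infty|\lambda_0e_1+a\varepsilon\nabla\partial_1v_\infty|^2+a^2\varepsilon^2\|\partial_1u_\infty\|_2^2\\
&\le\lambda_0^2-2a\lambda_0\varepsilon^2\langle A^{-1}\partial_1u_\infty,\partial_1u_\infty\rangle+Ca^2\varepsilon^2 .
\end{aligned}
$$
As $\varepsilon\to0$, $u_\infty$ converges in $L^2$ to the uncoupled equilibrium, so the inner product has a positive limit. For a small fixed $a$, the inequality $D\ge2\Lambda E$ near equilibrium therefore requires $\Lambda\le\lambda_0-c'\varepsilon^2$ for some $c'>0$.
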